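# Existence and uniqueness for the 3D compressible ideal MHD equations in line-tied domains with edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local existence and uniqueness are proved for the three-dimensional compressible ideal magnetohydrodynamic (MHD) equations in a perfectly conducting vessel whose wall is crossed by the magnetic field on some faces and is tangent to it on the others. The basic example is a cylinder with line-tied end plates. The faces may be curved and may meet at any angles less than $\pi$, and the data need not be small or symmetric. The velocity and the density are Lipschitz, while the gradient of the magnetic field is allowed to blow up at the edges. The linearized problem is first solved in conormal spaces. Its normal derivatives are then recovered from a wave system along the field lines and a scalar Dirichlet problem in the cross-sections of the edges. Existence for the nonlinear problem follows by a Nash–Moser iteration, and uniqueness from a corrected relative energy.

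## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with edges. We consider in $\{t>0\}\times\Omega$ the compressible ideal MHD equations

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad D_ts=0,\\
\rho D_tu+\nabla p=(\nabla\times B)\times B,\\
\partial_tB=\nabla\times(u\times B),\qquad \operatorname{div}B=0,
\end{cases}\tag{1.1}
$$

with the initial data

$$
(\rho,u,B,s)|_{t=0}=(\rho_0,u_0,B_0,s_0).\tag{1.2}
$$

Here $\rho,u,B,s$ are the density, velocity, magnetic field and entropy, and $D_t=\partial_t+u\cdot\nabla$. The pressure $p(\rho,s)$ is smooth on $(0,\infty)\times\mathbb R$, with $c^2=\partial_\rho p>0$.

On a rigid perfectly conducting wall with normal $\nu$, one has $u\cdot\nu=0$ and $(u\times B)\times\nu=0$. These conditions keep $B\cdot\nu$ constant in time, and they force $u=0$ wherever $B\cdot\nu\ne0$. We study walls $\partial\Omega=\Gamma\cup\Sigma$ such that the field crosses $\Gamma$ and is tangent to $\Sigma$. The boundary conditions are then

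$$
u=0\ \text{ on }\Gamma,\qquad u\cdot\nu=0\ \text{ on }\Sigma,\qquad B\cdot\nu=B_0\cdot\nu\ \text{ on }\Gamma\text{ and }\Sigma.\tag{1.3}
$$

Field lines anchored in conducting plates are called line-tied. They appear in Parker's model of the solar corona [12]. A cylinder with such end plates and a conducting side wall is a standard setting for the kink instability, see for instance [7].

The theory in smooth domains treats the two types of wall separately. Yanagisawa and Matsumura [19] solved the problem in Sobolev spaces when $B\cdot\nu$ never vanishes. They also solved it when $B\cdot\nu\equiv0$, using the anisotropic spaces of Chen [2]; see also Secchi [16]. In the second case normal regularity can be lost, as shown by Ohno and Shirota [11]. When both types occur on a connected wall, the rank of the boundary matrix jumps from six to two. Linear problems with a boundary matrix of variable rank were studied, under structural hypotheses, by Rauch [14] and by Nishitani and Takayama [10].

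Much less is known in domains with corners. Godin [4] treated the planar compressible Euler equations with small angles. Guo and Wang [5] treated planar MHD with the field tangent to the whole boundary and with angles less than $\pi/4$. The work closest to ours is that of Secchi [17], who considered MHD in a quarter space with a different perfectly conducting condition on each face. His data lie in a subspace of $H^3$ defined by additional boundary conditions on one face, and his proof is by reflection. It therefore depends on the flat faces and the right angle. To our knowledge, existence for (1.1)–(1.3) was open even in a circular cylinder.

We solve the problem for curved faces and all convex angles. There are two difficulties. First, $\nabla B$ cannot be expected to be bounded at an edge, whereas the usual estimates for the linearized symmetric system require this. Second, $\Sigma$ is made of field lines that start at the edge, so Alfvén and slow waves can carry an edge singularity along the whole of $\Sigma$.

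**Notation 1.1.** (1) The set $\overline\Omega$ is a compact smooth manifold with corners of codimension two. The faces $\Gamma,\Sigma$ are compact smooth surfaces, possibly disconnected. They meet along their common boundary $\mathcal E$, a nonempty finite union of closed curves. The interior dihedral angle along $\mathcal E$ takes values in $(0,\pi)$, and $\omega_*$ is its maximum.

(2) The data belong to $C^\infty(\overline\Omega)$ and satisfy $\rho_0>0$, $\operatorname{div}B_0=0$, and

$$
B_0\cdot\nu\neq0\ \text{ on }\Gamma,\qquad B_0\cdot\nu=0,\quad B_0\ne0\ \text{ on }\Sigma.
$$

(3) Let $u_{(j)}=\partial_t^ju|_{t=0}$ be computed formally from (1.1). The data are *compatible up to order $N$* if $u_{(j)}=0$ on $\Gamma$ and $u_{(j)}\cdot\nu=0$ on $\Sigma$ for $0\le j\le N$.

**Definition 1.1.** Let $0<\alpha<1$. A solution in $C([0,T]\times\overline\Omega)\cap C^2([0,T]\times\Omega)$ with $\inf\rho>0$ is *$\alpha$-regular* if $\rho,s,u,D_tu$ belong to $L^\infty(0,T;W^{1,\infty}(\Omega))$ and

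$$
|\nabla B|+|\nabla D_tB|\le C\operatorname{dist}(\cdot,\mathcal E)^{\alpha-1}.\tag{1.4}
$$

In particular $B(t)\in C^\alpha(\overline\Omega)$. We prove the following.

**Theorem 1.1.** *Let $\Omega$ and the data be as in Notation 1.1, and let*

$$
0<\alpha<\min\Big\{1,\ \frac{\pi}{\omega_*}-1\Big\}.
$$

*There is an integer $N$, depending only on $\alpha$, with the following property. If the data are compatible up to order $N$, then for some $T>0$ the problem (1.1)–(1.3) has exactly one $\alpha$-regular solution on $[0,T]$.*

**Remark 1.1 (The angles).** Consider the wedge $\{0<\theta<\omega\}\times\mathbb R$, $\omega\neq\pi$, with $\Sigma=\{\theta=0\}$ and $\Gamma=\{\theta=\omega\}$. The field

$$
B=(1,0,0)+\varepsilon\nabla^\perp\big(r^{\pi/\omega}\sin(\pi\theta/\omega)\big)
$$

has zero curl and divergence, and it has the same normal trace as the uniform field. With $u=0$ and constant $\rho,s$, it is a static solution. For $\pi/2<\omega<\pi$ its Hölder exponent at the edge is exactly $\pi/\omega-1$, and for $\omega>\pi$ it is unbounded. This explains both the convexity assumption and the range of $\alpha$.

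**Remark 1.2 (The data).** For a right cylinder with any smooth cross-section, every $\alpha<1$ is allowed. Examples of compatible data are a magnetostatic equilibrium, such as a screw pinch, together with any velocity that vanishes to high order on $\partial\Omega$. The proof loses derivatives, and we do not optimize $N$.

The proof uses Lagrangian coordinates in which the field lines are straight, as in Newcomb [9]; see Wang and Xin [18] for the use of Lagrangian variables with transversal fields. The linearized equation for the displacement is symmetric, as observed by Frieman and Rotenberg [3]. Its energy controls the derivative of the displacement along the field. Since the displacement vanishes on $\Gamma$, Hardy's inequality absorbs the unbounded coefficients, and all conormal derivatives can be estimated.

For the normal derivatives, we separate the normal displacement and the total pressure from the other unknowns, as is done in the spectral theory of MHD [6]. The other unknowns solve a wave system on each field line. Near an edge, the normal displacement solves a scalar elliptic equation with a Dirichlet condition on *both* faces. The first singular exponent of this problem is $\pi/\omega>1$, which is why every convex angle is admissible.

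Section 2 sets up a model problem and solves its linearization in conormal spaces. Section 3 recovers the normal derivatives, and Section 4 solves the nonlinear model problem. Theorem 1.1 is proved in Section 5. An elliptic estimate is deferred to Appendix A.

We use the following conventions.

- Repeated indices are summed, and the subscripts $t,x,y,z$ denote derivatives.
- $\mathrm d$ is the exterior derivative in space, and $\iota_v$ is contraction with $v$.
- A function is *flat* if all its time derivatives, including that of order zero, vanish at $t=0$.

## 2. The linearized MHD equations in a model domain

### 2.1. Preliminaries

#### 2.1.1. Properties of the conormal spaces

Let $Q=(0,1)\times\mathbb T\times(0,1)$, with points $a=(x,y,z)$. We call $\{z=0,1\}$ the plates and $\{x=0,1\}$ the walls. Put

$$
\mathsf x=x(1-x),\qquad \mathsf z=z(1-z),\qquad \mathsf r=\mathsf x+\mathsf z,\qquad (Z_0,Z_1,Z_2,Z_3)=(\partial_t,\mathsf x\partial_x,\partial_y,\mathsf z\partial_z).
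$$

The fields $Z_j$ commute. For a weight $W>0$, let $W\mathcal C$ be the space of $f\in C^\infty([0,T]\times Q)$ for which all the norms $\sum_{|\gamma|\le k}\sup W^{-1}|Z^\gamma f|$ are finite. We write $\mathcal C$ when $W=1$.

Since $[\partial_x,Z_1]=(1-2x)\partial_x$, the statement $\partial_xf\in W\mathcal C$ is equivalent to $|\partial_xZ^\gamma f|\le C_\gamma W$ for all $\gamma$, and similarly in $z$. Whenever we integrate a derivative of $f$ below, the same integration is applied to each $Z^\gamma f$.

Fix $\alpha\in(0,1)$. For $0<\beta\le\alpha$ define, with the natural norms,

$$
\begin{aligned}
\mathcal A_\beta&=\{f\in\mathcal C:\ \partial_zf\in\mathsf z^{\beta-1}\mathcal C,\ \ Z_1f\in\mathsf r^{\beta}\mathcal C\},\\
\mathcal H_\beta&=\{f\in\mathcal C:\ \partial_zf\in\mathsf z^{\beta-1}\mathcal C,\ \ \partial_xf\in\mathsf r^{\beta-1}\mathcal C\}.
\end{aligned}
$$

The index is omitted when $\beta=\alpha$. The four edges of $Q$ play the same role, so local arguments are written for $(x,z)\in S=(0,\frac12]^2$. There $\mathsf x,\mathsf z,\mathsf r$ are comparable to $x$, $z$ and $r=x+z$.

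**Lemma 2.1.** *(1) The spaces $\mathcal H_\beta\subset\mathcal A_\beta\subset\mathcal C$ are algebras, stable under the $Z_j$ and under composition with smooth functions. Moreover $\mathsf z^\beta\mathcal C\subset\mathcal A_\beta$.*

*(2) If $f\in\mathcal A_\beta$, then $f-f^0\in r^\beta\mathcal C$ on $S$ for a smooth edge value $f^0(t,y)$. If also $\partial_xf\in\mathsf z^{\beta-1}\mathcal C$, then $f\in\mathcal H_\beta$.*

*(3) Suppose that $f$ vanishes on the plates and that $\partial_zf$ belongs to $\mathcal A_\beta$, to $\mathsf r^\beta\mathcal C$, or to $(\mathsf{xz})^{-b}\mathcal C$ with $0\le b<1$. Then $f/\mathsf z$ belongs to the same space. The same holds for the walls, $\partial_xf$ and $f/\mathsf x$.*

*Proof.* Part (1) follows from the Leibniz and chain rules. For (2), integrate in $z$ up to the diagonal $z=x$, and then along the diagonal. The last claim in (2) follows from $\mathsf r\partial_xf=Z_1f+\mathsf z\partial_xf$. For (3), use $f/z=\int_0^1f_z(x,y,\theta z)\,d\theta$ and the analogous formula in $x$. ∎

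Let $X$ be the space of flat pairs $U=(w,\vartheta)$, with $w$ a vector field, such that

$$
w,\nabla w\in\mathcal A,\qquad \vartheta\in\mathcal H,\qquad w=0\ \text{on the plates},\qquad w^1=0\ \text{on the walls}.
$$

Let $Y$ be the space of flat pairs $(f,g)$, with $f$ a one-form, such that

$$
f\in\mathsf z^{\alpha-1}\mathcal C,\qquad \mathrm df\in\mathsf z^{\alpha-2}\mathcal C,\qquad g\in\mathcal A.
$$

In both spaces, $\|\cdot\|_k$ denotes the norm with $k$ conormal derivatives. In the variables $\log\frac{x}{1-x}$ and $\log\frac z{1-z}$, the $Z_j$ are coordinate derivatives. Hence all these norms satisfy the usual interpolation inequalities and the usual product and composition estimates.

#### 2.1.2. Formulation of the linearized problem

Let $\eta(t,a)$ be the flow of $u$, with labels $a$ chosen so that $B_0/\rho_0$ corresponds to $\partial_z$. The mass density $m$ in these labels is independent of $z$, because $\operatorname{div}B_0=0$. System (1.1) is then equivalent to

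$$
\rho\det\nabla\eta=m,\quad B=\rho\eta_z,\quad s=s_0,\qquad \rho(\eta_{tt}-B_z)\cdot\mathrm d\eta+\mathrm d\big(p+\tfrac12|B|^2\big)=0.\tag{2.1}
$$

For the model problem, fix smooth functions $m(x,y)>0$ and $s_0$ on $\overline Q$. Fix also a smooth map $\bar\eta:[0,T]\times\overline Q\to\mathbb R^3$ with $\det\nabla\bar\eta>0$, such that

$$
\text{the dihedral angles of }\bar\eta(t,\cdot)\text{ along the four edges are less than }\frac{\pi}{1+\alpha}.\tag{2.2}
$$

For small $U=(w,\vartheta)\in X$, the map $a\mapsto a+w$ is a bi-Lipschitz map of $\overline Q$ onto itself that preserves each face. We treat the density as an independent unknown and set

$$
\eta=\bar\eta(t,a+w),\qquad F=\nabla\eta,\qquad \rho=\frac{me^{\vartheta}}{\det\nabla\bar\eta},\qquad B=\rho\eta_z,
$$

$$
q=p(\rho,s_0)+\tfrac12|B|^2,\qquad G=\rho(\eta_{tt}-B_z),\qquad R(U)=G\cdot\mathrm d\eta+\mathrm dq.
$$

Given a flat one-form $f_0\in C^\infty([0,T]\times\overline Q)$, put $\bar R=R(0)-f_0$. The equation to be solved is

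$$
\Phi(U)=(\Phi_1,\Phi_2):=\Big(R(U)-\bar R,\ \log\frac{\rho\det F}{m}\Big)=0.\tag{2.3}
$$

Note that $\Phi(0)=(f_0,0)$.

To linearize, let $V=(v,\sigma)\in X$ and vary $U$ in the direction $\dot U=(v+v\cdot\nabla w,\sigma)$. The variations of $\eta$, $\rho$ and $B$ are

$$
\xi=Fv,\qquad \rho\sigma,\qquad \dot B=\rho\xi_z+\sigma B.
$$

Introduce

$$
\mu=\frac m\rho,\qquad \kappa=\rho c^2+|B|^2,\qquad \ell(\xi)=\rho B\cdot\xi_z+G\cdot\xi,\qquad P=\kappa\sigma+\ell(\xi),
$$

$$
H_{ij}=\partial_iG\cdot\partial_j\eta,\qquad K_{ij}=\tfrac12\big(H_{ij}+H_{ji}+(\mathrm d\bar R)_{ij}\big).
$$

Thus $P-G\cdot\xi$ is the variation of $q$. The linear problem $L_UV=(f,g)$ is

$$
\begin{cases}
\rho\,\partial_i\eta\cdot(\xi_{tt}-\partial_z\dot B)+\partial_iP+\sigma G\cdot\partial_i\eta-K_{ij}v^j=f_i,& i=1,2,3,\\
\sigma+\mu^{-1}\operatorname{div}(\mu v)=g.
\end{cases}\tag{2.4}
$$

As in Alinhac's method of good unknowns [1], $L_U$ differs from the exact linearization by terms that vanish when $\Phi(U)=0$.

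**Lemma 2.2.** *Let $\|U\|_3$ be small.*

*(1) One has*

$$
F\in\mathcal A,\qquad \eta_t,\eta_y,\eta_z,\rho,B,q\in\mathcal H,\qquad \mathsf zG\in\mathcal H\cap\mathsf z^\alpha\mathcal C.\tag{2.5}
$$

*Moreover $\Phi(U)\in Y$ and $\|\Phi(U)\|_k\le C_k(1+\|U\|_{k+3}+\|f_0\|_{C^{k+1}})$. If $\|U\|_{k+3}\le1$, the first two differentials of $\Phi$ are uniformly bounded from the norm $\|\cdot\|_{k+3}$ to the norm $\|\cdot\|_k$.*

*(2) One has $\dot U\in X$, $\|\dot U\|_k\le C_k(\|V\|_k+\|U\|_{k+1}\|V\|_0)$, and*

$$
\Phi'(U)\dot U=L_UV+\mathcal Q,\qquad \mathcal Q=\big(\tfrac12\iota_v\mathrm d\Phi_1,\ v\cdot\nabla\Phi_2\big),\qquad \|\mathcal Q\|_k\le C_k\|V\|_k\|\Phi(U)\|_{k+1}.\tag{2.6}
$$

*Proof.* (1) Since $\partial_xw_z=\partial_zw_x\in\mathsf z^{\alpha-1}\mathcal C$, Lemma 2.1(2) gives $w_z\in\mathcal H$. The functions $w,w_t,w_y$ have gradients in $\mathcal C$, so they also lie in $\mathcal H$. Lemma 2.1(1) now gives (2.5). Consequently

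$$
R\in\mathsf z^{\alpha-1}\mathcal C,\qquad (\mathrm dR)_{ij}=H_{ij}-H_{ji}\in\mathsf z^{\alpha-2}\mathcal C,\qquad \Phi_2\in\mathcal A.
$$

These quantities are built from products and smooth compositions in the above algebras, with at most three conormal derivatives. This proves the bounds.

(2) By Lemma 2.1(3), the operator

$$
v\cdot\nabla=\frac{v^1}{\mathsf x}Z_1+v^2Z_2+\frac{v^3}{\mathsf z}Z_3
$$

has coefficients in $\mathcal A$. The claim on $\dot U$ follows from $\nabla(v\cdot\nabla w)=\nabla w\nabla v+v\cdot\nabla(\nabla w)$.

The variation of $R_i$ is the left side of the first equation in (2.4), with $H$ in place of $K$. Also $H-K=\frac12\mathrm d\Phi_1$. The variation of $\Phi_2$ is $\sigma+\operatorname{div}v+v\cdot\nabla\log\det F$, and $\det F=\mu e^{\Phi_2}$. This proves the identity in (2.6).

To estimate $\mathcal Q$, use $v\in\mathsf z\mathcal C$ and Cartan's formula. The latter expresses $\mathrm d\iota_v\mathrm d\Phi_1$ as $v\cdot\nabla\mathrm d\Phi_1$ plus products of $\nabla v$ with $\mathrm d\Phi_1$. ∎

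### 2.2. Solvability of the linearized problem

The rest of this section and Section 3 prove the following theorem.

**Theorem 2.1.** *Assume (2.2). There are $\varepsilon_1\in(0,1)$ and an integer $d=d(\alpha)\ge5$ with the following property. If $\|U\|_d\le\varepsilon_1$ and $\|f_0\|_{C^d}\le1$, then for every $(f,g)\in Y$ the problem (2.4) has a solution $V\in X$ such that, for all $k\ge0$,*

$$
\|V\|_k\le C_k\Big(\|(f,g)\|_{k+d}+\big(1+\|U\|_{k+d}+\|f_0\|_{C^{k+d}}\big)\|(f,g)\|_d\Big).\tag{2.7}
$$

By linearity we may assume $\|(f,g)\|_d=1$. Put

$$
\mathcal N_k=1+\|U\|_k+\|f_0\|_{C^k}+\|(f,g)\|_k.
$$

We call a quantity *tame* if its norm with $k$ conormal derivatives is at most $C_k\mathcal N_{k+d}$ for all $k$. Interpolation gives

$$
\mathcal N_{i+d}\,\mathcal N_{j+d}\le C\mathcal N_{i+j+d}.\tag{2.8}
$$

Hence products of tame quantities are tame. A fixed number of conormal derivatives only increases $d$.

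*Until the end of Section 3, every statement that a function belongs to a conormal space includes the corresponding tame bound.* The integer $d$ is increased a finite number of times, depending only on $\alpha$.

#### 2.2.1. Estimates of conormal derivatives

Let $\mathbb V$ be the Hilbert space of fields $v\in L^2(Q)$ with $v_z,\operatorname{div}v\in L^2(Q)$ that vanish on the plates and have zero normal trace on $\partial Q$. By Hardy's inequality,

$$
\mathbf Dv:=(v_z,\ \operatorname{div}v,\ v/\mathsf z)\in L^2(Q).
$$

In this subsection, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(Q)$.

**Lemma 2.3.** *Let $M,M_0,M_1,\mathbb A$ be matrices with entries in $\mathcal C$. Assume that $M$ and $\mathbb A$ are symmetric, that $M\ge c_0>0$, and that*

$$
(\mathbb A\mathbf Dv,\mathbf Dv)\ge c_0\|\mathbf Dv\|^2-C\|v\|^2\qquad(v\in\mathbb V).
$$

*Let $h$ be flat, with tame conormal derivatives in $C([0,T];L^2)$. Then the problem*

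$$
(Mv_{tt}+M_1v_t+M_0v,\varphi)+(\mathbb A\mathbf Dv,\mathbf D\varphi)=(h,\mathbf D\varphi)\qquad(\varphi\in\mathbb V)\tag{2.9}
$$

*has a unique flat solution $v\in C^\infty([0,T];\mathbb V)$. Moreover $\mathbf Dv$ has tame conormal derivatives in $C([0,T];L^2)$.*

*Proof.* Allow an additional flat source $(h_0,\varphi)$. Take $\varphi=v_t$ and integrate $(h,\mathbf Dv_t)$ by parts in time. Gronwall's inequality gives

$$
\|v_t(t)\|+\|\mathbf Dv(t)\|\le C\int_0^t\big(\|h_t\|+\|h_0\|\big)\,dt'.\tag{2.10}
$$

Galerkin's method [8, Chapter 3] gives existence. Since the sources are flat, differentiating the Galerkin system in $t$ shows that $v$ is flat and smooth in $t$ with values in $\mathbb V$.

For the spatial derivatives we use the flows of the $Z_j$, as in Rauch [13]. The components are weighted so as to respect the divergence, a device used at corners by Guo and Wang [5]. Let $\theta_\varepsilon$ be the flow of $x(1-x)\partial_x$ on $[0,1]$, and set

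$$
\begin{aligned}
T^1_\varepsilon v&=\operatorname{diag}\big(1,\theta_\varepsilon'(x),\theta_\varepsilon'(x)\big)\,v(\theta_\varepsilon(x),y,z),\\
T^2_\varepsilon v&=v(x,y+\varepsilon,z),\\
T^3_\varepsilon v&=\operatorname{diag}\big(\theta'_\varepsilon(z),\theta_\varepsilon'(z),1\big)\,v(x,y,\theta_\varepsilon(z)).
\end{aligned}
$$

These are commuting groups of automorphisms of $\mathbb V$. In each case $\mathbf DT^j_\varepsilon v$ equals a smooth invertible matrix times $\mathbf Dv$ at the shifted point. The generators $\mathcal Z_j$ differ from $Z_j$ by smooth diagonal matrices. Put $\mathcal Z_0=\partial_t$.

A change of variables shows that $T^j_\varepsilon v$ solves a problem of the form (2.9), with coefficients and sources depending smoothly on $\varepsilon$. Hence $(T^j_\varepsilon v-v)/\varepsilon$ solves the original problem with new sources. These converge in $C([0,T];L^2)$, together with all their time derivatives, as $\varepsilon\to0$. By (2.10) and its time derivatives, $\mathcal Z_jv\in C^\infty([0,T];\mathbb V)$. Repeating the argument gives the same for every $\mathcal Z^\gamma v$.

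For $|\gamma|=k$, the sources in the equation for $\mathcal Z^\gamma v$ consist of derivatives of $h$ and of commutator terms. In a commutator term, at most $j$ derivatives fall on a coefficient, where $j\ge1$. At most $k-j$ derivatives fall on $\mathbf Dv$, for a source of type $h$, or on $v,v_t,v_{tt}$, for a source of type $h_0$. Let

$$
E_k(t)=\sum_{|\gamma|\le k}\sup_{[0,t]}\big(\|\partial_t\mathcal Z^\gamma v\|+\|\mathbf D\mathcal Z^\gamma v\|\big).
$$

Then (2.10) gives

$$
E_k(t)\le C_k\int_0^tE_k\,dt'+C_k\sum_{j=1}^k\mathcal N_{j+d}E_{k-j}(T)+C_k\mathcal N_{k+d}.
$$

Gronwall's inequality, (2.8) and induction on $k$ yield $E_k(T)\le C_k\mathcal N_{k+d}$. ∎

**Remark 2.1.** The same estimate holds on a single field line. In that case $\mathbb V$ is replaced by $H^1_0(0,1)^2$, $\mathbf Dv=(v_z,v/\mathsf z)$, and $Z_1,Z_2$ act on the parameters $(x,y)$. Thus tame bounds $\|Z^\gamma h\|_{L^2_z}\le C_\gamma\Lambda(x)$ imply bounds of the same form for $\|Z^\gamma v\|_{H^1_z}$. In particular, $v\in\Lambda\mathcal C$.

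#### 2.2.2. Existence of a conormal solution

From now on we write

$$
\phi=v^1,\qquad v'=(v^2,v^3),\qquad \mathbf V=(v/\mathsf z,\sigma),\qquad \nabla_\perp=(\partial_x,\partial_z).
$$

**Proposition 2.1.** *Problem (2.4) has a flat solution, smooth in $[0,T]\times Q$, with $\mathcal Z^\gamma v\in C([0,T];\mathbb V)$ for all $\gamma$ and*

$$
\mathbf V\in(\mathsf{xz})^{-1/2}\mathcal C.\tag{2.11}
$$

*As functions of $(x,z)$, all the $Z^\gamma\phi$ belong to $H^1_0((0,1)^2)$, with tame bounds uniform in $(t,y)$.*

*Proof.* Put $\psi=F\varphi$ and $\mathcal D\varphi=\mu^{-1}\operatorname{div}(\mu\varphi)$. Multiply the first equation of (2.4) by $\mu\varphi^i$. Since $m_z=0$, its weak form is

$$
\int_Q m\,\xi_{tt}\cdot\psi+\mu\Big\{\rho^2\xi_z\cdot\psi_z+\sigma\ell(\psi)-P\,\mathcal D\varphi-K_{ij}\varphi^iv^j\Big\}\,da=\int_Q\mu f_i\varphi^i\,da.\tag{2.12}
$$

Substitute $\sigma=g-\mathcal Dv$ and $P=\kappa\sigma+\ell(\xi)$, and move the terms containing $g$ to the right side. The remaining expression in braces is symmetric in $(v,\varphi)$, except for the term containing $\mathrm d\bar R$. That term has smooth coefficients, and we include it in $M_0$.

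By (2.5), the problem has the form (2.9). Its quadratic form is

$$
\int_Q\mu\big(|\rho Fv_z-B\operatorname{div}v|^2+\rho c^2(\operatorname{div}v)^2\big)\,da+O\big(\|\mathsf z^{\alpha-1}v\|\,\|\mathbf Dv\|\big).
$$

Hardy's inequality gives $\|\mathsf z^{\alpha-1}v\|\le\varepsilon\|v_z\|+C_\varepsilon\|v\|$. Hence Lemma 2.3 applies. The solution is smooth in the interior, and compactly supported test functions give (2.4).

Sobolev's inequality in $y$ and on dyadic rectangles in $(x,z)$ gives (2.11). Finally, extend $\mathcal Z^\gamma v$ by zero outside $Q$. The divergence and the $y$- and $z$-derivatives of the extension lie in $L^2$. Therefore so does the $x$-derivative of its first component. With Sobolev's inequality in $y$, this proves the last assertion. ∎

## 3. Normal regularity for the linearized problem

In this section $V$ is the solution from Proposition 2.1. We show that it belongs to $X$.

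### 3.1. Structure of the linearized system

The symbol $\langle\mathbf V\rangle$ stands for any finite sum $\sum c_\gamma Z^\gamma\mathbf V$ with $c_\gamma\in\mathcal C$ and $|\gamma|\le3$. We use the same notation with other arguments. The letter $\mathbf c$ denotes matrices with entries in $\mathcal A$. Define

$$
n_i=\rho\,\partial_i\eta\cdot\dot B,\qquad \tau=(n_2,\ P-n_3),\qquad \mathbf Y=\Big(\mathsf r^{\alpha-1}\mathbf V,\ \partial_xP,\ \frac{\phi}{\mathsf{xz}}\Big).
$$

Each of $P$, $n_i$ and $\tau$ is of the form $\langle\mathbf V\rangle$. Since $\partial_xf_i=\partial_if_1+(\mathrm df)_{1i}$, the pair $f'=(f_2,f_3)$ satisfies

$$
\partial_xf'\in\mathsf z^{\alpha-2}\mathcal C.\tag{3.1}
$$

**Lemma 3.1.** *(1) The quantity $\tau$ satisfies*

$$
\begin{aligned}
\partial_z\tau&=(-f_2,f_3)+\mathsf z^{\alpha-1}\langle\mathbf V\rangle,\\
\partial_x\partial_z\tau&=\partial_x(-f_2,f_3)+\mathsf z^{\alpha-2}\langle\mathbf V,\ \mathsf z\partial_x\mathbf V,\ \phi/\mathsf x\rangle.
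\end{aligned}\tag{3.2}
$$

*(2) There is a symmetric, uniformly positive $2\times2$ matrix $A\in\mathcal A$ such that*

$$
(-P,n_1)=A\nabla_\perp\phi-\mathbf F,\qquad \mathbf F=\mathbf c\,(\tau,g)+\mathsf z^\alpha\langle\mathbf V\rangle,\tag{3.3}
$$

$$
\operatorname{div}_\perp(A\nabla_\perp\phi-\mathbf F)=h,\qquad h=-f_1+\mathsf z^{\alpha-1}\langle\mathbf V\rangle,\tag{3.4}
$$

$$
(v_z,\sigma)=\mathbf c\,(\tau,\nabla_\perp\phi,g)+\mathsf z^\alpha\langle\mathbf V\rangle.\tag{3.5}
$$

*If $A^0$ is an edge value of $A$, the angle of the quadrant in the metric $(A^0)^{-1}$ is at most a fixed $\omega'<\pi/(1+\alpha)$.*

*(3) There is an operator $\mathcal W$ in the variables $(t,z)$, covered by Remark 2.1, such that*

$$
\mathcal W\partial_xv'=\partial_x(\mu f')+\mathsf z^{-1}\langle\mathbf Y\rangle,\qquad \partial_x\sigma=\langle\mathbf Y,\ \partial_xv'/\mathsf z\rangle.\tag{3.6}
$$

*It has the form $\mathcal W=-M_2\partial_z^2+\mathsf z^{\alpha-2}\langle\,\cdot\,\rangle$, with $M_2\in\mathcal H$ uniformly positive.*

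*Proof.* The vector $\eta_x$ has less regularity in $x$ than $\eta_y$ and $\eta_z$. However, in the equations with $i=2,3$ it only occurs in coefficients of $\phi$, which vanishes on the walls.

To use this, call an expression $\langle\mathbf V\rangle$ *regular* if the coefficients of $Z^\gamma(v'/\mathsf z)$ and $Z^\gamma\sigma$ belong to $\mathcal H$. Suppose that $\mathcal R$ is regular and that all its coefficients lie in $\mathsf z^\beta\mathcal C$, where $\beta\in\{0,\alpha\}$. Writing $\partial_x=\mathsf x^{-1}Z_1$ in the terms containing $\phi$, we get

$$
\partial_x\mathcal R=\mathsf r^{\alpha-1}\langle\mathbf V\rangle+\mathsf z^\beta\big\langle\partial_xv'/\mathsf z,\ \partial_x\sigma,\ \phi/(\mathsf{xz})\big\rangle.\tag{3.7}
$$

By (2.5), the expressions $\dot B$, $\ell(\xi)$ and $P$ are regular.

(1) The first equation of (2.4) reads

$$
\partial_iP-\partial_zn_i=f_i+\mathcal R_i,\tag{3.8}
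$$

where

$$
\mathcal R_i=-\rho\,\partial_i\eta\cdot\xi_{tt}-\partial_z(\rho\,\partial_i\eta)\cdot\dot B-\sigma G\cdot\partial_i\eta+K_{ij}v^j.
$$

By (2.5), $\mathsf z\mathcal R_i=\mathsf z^\alpha\langle\mathbf V\rangle$ for every $i$. For $i,j\in\{2,3\}$, the functions $Z_3(\rho\partial_i\eta)$, $\mathsf zG\cdot\partial_i\eta$ and $\mathsf z^2K_{ij}$ belong to $\mathcal H$. Hence $\mathsf z\mathcal R_2$, $\mathsf z\mathcal R_3$ and $\mathsf z\partial_yP$ are regular, with coefficients in $\mathsf z^\alpha\mathcal C$. Now (3.2) follows from (3.8) with $i=2,3$ and from (3.7).

(2) Let $k=\rho^{-1}F^{-1}\dot B$. Then

$$
k=v_z+(0,0,\sigma)+\mathsf z^\alpha\langle\mathbf V\rangle.
$$

With the second equation of (2.4), this gives

$$
k^1=\phi_z+\mathsf z^\alpha\langle\mathbf V\rangle,\qquad k^3=g-\phi_x+\mathsf z^\alpha\langle\mathbf V\rangle.
$$

Put $e_{ij}=\partial_i\eta\cdot\partial_j\eta$, so that $n_i=\rho^2e_{ij}k^j$. Eliminating $k^2$, we find for $i\in\{1,3\}$

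$$
n_i=\rho^2\sum_{j\in\{1,3\}}\hat e_{ij}k^j+\frac{e_{i2}}{e_{22}}n_2,\qquad \hat e_{ij}=e_{ij}-\frac{e_{i2}e_{j2}}{e_{22}}.
$$

This proves (3.3) with

$$
A=\rho^2\begin{pmatrix}\hat e_{33}&-\hat e_{13}\\-\hat e_{13}&\hat e_{11}\end{pmatrix}=\rho^2(\det\hat e)\,\hat e^{-1}.
$$

Equation (3.4) is (3.8) with $i=1$.

The matrix $\hat e$ is the Gram matrix of the projections of $\eta_x,\eta_z$ onto the plane orthogonal to $\eta_y$. At an edge it therefore measures the dihedral angle of $\eta$. The bound on the angle follows from (2.2) when $\varepsilon_1$ is small.

Finally, $P-n_3=\rho c^2\sigma+G\cdot\xi$ determines $\sigma$, and $n_2,k^1,k^3$ determine $k^2$. This gives (3.5).

(3) Multiply the equations with $i=2,3$ in (2.4) by $\mu$, and substitute $\sigma=\kappa^{-1}(P-\ell(\xi))$. Regard $P$ and $\phi$ as given, and let $\mathcal Wv'$ be the sum of the terms containing $v'$. As in (2.12), the bilinear form of $\mathcal W$ on a field line is

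$$
\int_0^1m\,\xi_{tt}\cdot\psi+\mu\big\{\rho^2\xi_z\cdot\psi_z-\kappa^{-1}\ell(\xi)\ell(\psi)-K_{ij}\varphi^iv^j\big\}\,dz,
$$

evaluated with $v^1=\varphi^1=0$. The expression in braces is symmetric up to the term containing $\mathrm d\bar R$. Its principal part is positive because $\kappa>|B|^2$. Hardy's inequality gives the required coercivity, and (2.5) gives the stated form of $\mathcal W$.

We have $\mathcal Wv'=\mu f'+\mathsf z^{-1}\langle P,\phi/\mathsf z\rangle$, where the coefficients of $Z^\gamma P$ lie in $\mathcal H$. The expression $\mathsf z\mathcal Wv'$ is regular. Differentiating in $x$ as in (3.7) gives the first identity in (3.6). Differentiating $\sigma=\kappa^{-1}(P-\ell(\xi))$ gives the second. ∎

### 3.2. Estimates along the field lines and near the edges

**Lemma 3.2.** *(1) If $\mathbf V\in(\mathsf{xz})^{-b}\mathcal C$ with $0<b\le\frac12$, then $\mathsf z\partial_x\mathbf V$ and $\phi/\mathsf x$ belong to $\mathsf x^{-2b}\mathcal C$.*

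*(2) If $\mathbf Y\in\mathsf z^{\beta-1}\mathcal C$ with $0<\beta\le\alpha$, then $\mathsf z\partial_x\mathbf V$ and $\phi/\mathsf x$ belong to $\mathcal C$.*

*(3) If $\mathbf Y\in\mathsf z^{\alpha-1}\mathcal C$, then $\partial_xv\in\mathsf z^\alpha\mathcal C$ and $\partial_x\sigma\in\mathsf z^{\alpha-1}\mathcal C$.*

*Proof.* In case (1), the equations (2.4) show that $\mathsf z\partial_xP$ and $\phi_x$ belong to $(\mathsf{xz})^{-b}\mathcal C$. So does $\phi/\mathsf x$, by Lemma 2.1(3). We have the identities

$$
\mathsf r\partial_xP=Z_1P+\mathsf z\partial_xP,\qquad \frac{\mathsf r\phi}{\mathsf{xz}}=\frac\phi{\mathsf x}+\frac\phi{\mathsf z}.
$$

They give $\mathbf Y\in W\mathcal C$ with $W=\mathsf r^{-1}(\mathsf{xz})^{-b}$. Put $\Lambda=\mathsf x^{-2b}$. In case (2), put $W=\mathsf z^{\beta-1}$ and $\Lambda=1$. In both cases,

$$
\mathsf zW+\int_0^1W\,dz\le C\Lambda(x).\tag{3.9}
$$

By (3.1) and (3.6), the function $h_0=\mathcal W\partial_xv'$ satisfies $\mathsf zh_0\in(W+\mathsf z^{\alpha-1})\mathcal C$.

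This source is too singular for a direct use of Remark 2.1, so we first remove its singular part. Let $\mathcal G$ be the Green operator of $-\partial_z^2$ on $(0,1)$ with Dirichlet conditions. Its explicit kernel gives

$$
|\mathcal Gh(z)|+|Z_3\mathcal Gh(z)|\le2\int_0^1\min\{\mathsf z(z),\mathsf z(z')\}\,|h(z')|\,dz'.\tag{3.10}
$$

The fields $Z_0,Z_1,Z_2$ commute with $\mathcal G$. Higher powers of $Z_3$ are estimated from $Z_3^2\mathcal Gh=-\mathsf z^2h+(1-2z)Z_3\mathcal Gh$. For $j\ge1$, define

$$
v_j=\mathcal G(M_2^{-1}h_{j-1}),\qquad h_j=h_{j-1}-\mathcal Wv_j=\mathsf z^{\alpha-2}\langle v_j\rangle.
$$

Let $J$ be the least integer with $J\alpha>\frac12$. By (3.9) and (3.10), $v_1\in\Lambda\mathcal C$. Induction using (3.10) then gives

$$
v_j\in\Lambda\mathsf z^{(j-1)\alpha}\mathcal C,\qquad h_j\in\Lambda\mathsf z^{j\alpha-2}\mathcal C\qquad(1\le j\le J).
$$

For each $x\in(0,1)$, all conormal derivatives of $\partial_xv'$ lie in $H^1_0(0,1)$, by Proposition 2.1. The same holds for the $v_j$, because Hardy's inequality shows successively that all conormal derivatives of $\mathsf zh_{j-1}$ lie in $L^2_z$. Now

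$$
\mathcal W\Big(\partial_xv'-\sum_{j\le J}v_j\Big)=h_J,\qquad \|Z^\gamma(\mathsf zh_J)\|_{L^2_z}\le C_\gamma\Lambda.
$$

Remark 2.1 yields $\partial_xv'\in\Lambda\mathcal C$. Also $\phi/\mathsf x$ and $\phi_x$ belong to $\mathsf zW\mathcal C\subset\Lambda\mathcal C$. The second identity in (3.6) gives $\mathsf z\partial_x\sigma\in\Lambda\mathcal C$. This proves (1) and (2).

In case (3), part (2) and (3.6) give $\partial_z^2\partial_xv'\in\mathsf z^{\alpha-2}\mathcal C$. Hence $\partial_xv'\in\mathsf z^\alpha\mathcal C$ by (3.10). The bounds for $\phi_x$ and $\partial_x\sigma$ follow from the assumption on $\mathbf Y$ and from (3.6). ∎

The angle condition enters only through the next lemma, which is proved in Appendix A.

**Lemma 3.3.** *Let $W=(xz)^{-b}$ with $0<b<\frac12$, or $W=r^\beta$ with $0<\beta\le\alpha$. Suppose that, on $S$,*

$$
\operatorname{div}_\perp(A\nabla_\perp\phi-\widetilde{\mathbf F})=0,\qquad \widetilde{\mathbf F}\in W\mathcal C.
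$$

*Then $\nabla_\perp\phi\in W\mathcal C$ on $S$.*

### 3.3. Proof of Theorem 2.1

Each local step below is carried out at all four edges.

*Step 1. Reduction of the singular weight.* Assume that

$$
\mathbf V\in(\mathsf{xz})^{-b}\mathcal C,\qquad 0<b\le\tfrac12.\tag{3.11}
$$

By (2.11), this holds for $b=\frac12$. We prove (3.11) with $b'=\max\{b/2,\ b-\alpha/2\}$ in place of $b$.

For $x\le z$, integrate the bound of Lemma 3.2(1) in $x$, starting from the diagonal:

$$
|Z^\gamma\mathbf V|\le Cz^{-2b}+Cz^{-1}\int_x^z x_1^{-2b}\,dx_1\le Cz^{-2b}(z/x)^{b'}.
$$

For $z\le x$, the last bound already follows from (3.11). Thus

$$
\mathbf V\in x^{-b'}z^{b'-2b}\mathcal C.\tag{3.12}
$$

If $b<\frac12$, the same computation also gives $\mathbf V\in z^{-2b}\mathcal C$.

Let $W=(xz)^{-b'}$. Since $\alpha+b'-2b\ge-b'$, (3.12) gives $z^\alpha\mathbf V\in W\mathcal C$. Hence $\partial_z\tau$ and the function $h$ in (3.4) belong to $z^{-1}W\mathcal C$. Integrating from $z=\frac12$, where (3.12) bounds $\tau$, we obtain

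$$
\tau\in W\mathcal C,\qquad \widetilde{\mathbf F}:=\mathbf F+\Big(0,\int_{1/2}^zh\,dz'\Big)\in W\mathcal C.
$$

Lemma 3.3 gives $\nabla_\perp\phi\in W\mathcal C$. Then (3.5) and Lemma 2.1(3) give $\mathbf V\in W\mathcal C$, as claimed.

After a number of steps depending only on $\alpha$, we reach $2b<\alpha$. With $\delta=2b$ we then have

$$
\mathbf V\in\mathsf z^{-\delta}\mathcal C,\qquad \mathsf z\partial_x\mathbf V,\ \ \phi/\mathsf x\in\mathsf x^{-\delta}\mathcal C.\tag{3.13}
$$

*Step 2. Hölder estimates.* Assume (3.13) with $0\le\delta<\alpha$, and put $\beta=\alpha-\delta$. We claim that

$$
v_z,\sigma\in\mathcal A_\beta,\qquad \mathbf Y\in\mathsf z^{\beta-1}\mathcal C.\tag{3.14}
$$

By (3.2), $\partial_z\tau\in z^{\beta-1}\mathcal C$, and so $\tau\in\mathcal C$. For $x\le z$, the second identity in (3.2) gives $\partial_x\partial_z\tau=O(z^{\alpha-2}x^{-\delta})$. Integrating from $z=\frac12$, we get

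$$
x\partial_x\tau=O(x^{1-\delta}z^{\alpha-1})=O(z^\beta)\qquad(x\le z).
$$

For $z\le x$, integrate $\partial_zZ_1\tau=O(z^{\beta-1})$ from the diagonal to get $Z_1\tau=O(x^\beta)$. Therefore $\tau\in\mathcal A_\beta$, and also $\mathbf F\in\mathcal A_\beta$.

Let $\mathbf F^0(t,y)$ be the edge value of $\mathbf F$. Since $h\in z^{\beta-1}\mathcal C$, we may apply Lemma 3.3 with

$$
\widetilde{\mathbf F}=\mathbf F-\mathbf F^0+\Big(0,\int_0^zh\,dz'\Big)\in r^\beta\mathcal C.
$$

It gives $\nabla_\perp\phi\in r^\beta\mathcal C$. By (3.3), $(-P,n_1)+\mathbf F^0\in r^\beta\mathcal C$. We now use the identities

$$
r\phi_{xz}=x\partial_x\phi_z+z\partial_z\phi_x,\qquad \frac{r\phi}{xz}=\frac\phi x+\frac\phi z,\qquad r\partial_xP=x\partial_xP+z\partial_zn_1-zh.
$$

They show that $\phi_{xz}$, $\phi/(xz)$ and $\partial_xP$ belong to $r^{\beta-1}\mathcal C$.

It follows that $\partial_zn_1=\partial_xP+h\in z^{\beta-1}\mathcal C$. The second component of (3.3) then gives $\phi_{zz}\in z^{\beta-1}\mathcal C$. Thus $\nabla_\perp\phi\in\mathcal A_\beta$, and (3.5) gives $v_z,\sigma\in\mathcal A_\beta$. In particular $\mathbf V\in\mathcal C$, and (3.14) follows.

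*Step 3. The exponent $\alpha$.* By (3.14) and Lemma 3.2(2), the bounds (3.13) hold with $\delta=0$. A second application of Step 2 gives (3.14) with $\beta=\alpha$.

Lemma 3.2(3) now gives $\partial_xv\in\mathsf z^\alpha\mathcal C\subset\mathcal A$. Together with Lemma 2.1(2), it also gives $\sigma\in\mathcal H$. Finally, $v,v_y\in\mathsf z\mathcal C\subset\mathcal A$. Hence $V\in X$, and the tame bound for $V$ is (2.7). ∎

## 4. The nonlinear problem in the model domain

**Theorem 4.1.** *There is an integer $N=N(\alpha)$ with the following property. Assume (2.2), and let $f$ be a smooth one-form on $[0,T]\times\overline Q$ with $\partial_t^jf|_{t=0}=0$ for $j<N$. Then on some interval $[0,T']$ there is a solution $U=(w,\vartheta)$ of*

$$
R(U)=R(0)-f,\qquad \rho\det F=m,\qquad U|_{t=0}=\partial_tU|_{t=0}=0.
$$

*It satisfies the boundary conditions in the definition of $X$, and $\|U\|_{3d-1}\le\varepsilon_1$.*

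*Proof.* We use the Nash–Moser scheme in the simple form of Saint Raymond [15]. Put

$$
k_*=d+16d(6d+1),\qquad N=k_*+2d+1.
$$

*Step 1. Smoothing operators.* Choose $\psi\in C_c^\infty(0,1)$ with integral one and with vanishing moments of orders $1,\dots,k_*$. Extend $U\in X$ by zero to $t<0$. For $\theta\ge1$, set

$$
\mathcal S_\theta U=\int_{\mathbb R^4}U\circ\exp\big(\theta^{-1}(-h_0Z_0+h_1Z_1+h_2Z_2+h_3Z_3)\big)\prod_{j=0}^3\psi(h_j)\,dh.
$$

These flows preserve flatness and the boundary conditions, and they act boundedly for $\|\cdot\|_0$. Moreover $\|U\|_k$ is equivalent to $\sum_{|\gamma|\le k}\|Z^\gamma U\|_0$. Integration by parts in $h$ and Taylor's formula therefore give

$$
\|\mathcal S_\theta U\|_{k+j}\le C\theta^j\|U\|_k,\qquad \|U-\mathcal S_\theta U\|_{3d}\le C\theta^{3d-k_*}\|U\|_{k_*}.\tag{4.1}
$$

*Step 2. Small flat sources.* We solve (2.3) when $\|f_0\|_{C^{N-1}}$ is small. Let $\theta_{n+1}=\theta_n^{3/2}$, with $\theta_0$ large. Starting from $U_0=0$, define

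$$
L_{U_n}V_n=-\Phi(U_n),\qquad U_{n+1}=U_n+\mathcal S_{\theta_n}\dot U_n.
$$

Here $V_n$ is given by Theorem 2.1, and $\dot U_n$ is the associated variation. We prove by induction that

$$
\|U_n\|_{3d}\le\varepsilon_1,\qquad \|\Phi(U_n)\|_{2d}\le\theta_n^{-1},\qquad 1+\|U_n\|_{k_*+2d}\le\theta_n^{6d}.\tag{4.2}
$$

The case $n=0$ holds if $f_0$ is small enough in terms of $\theta_0$.

Assume (4.2) up to the index $n$, and put $b_k=\|V_n\|_k+\|\dot U_n\|_k$. Theorem 2.1 and Lemma 2.2 give

$$
b_d\le C\theta_n^{-1},\qquad b_{k_*}\le C\theta_n^{6d}.
$$

By interpolation and the choice of $k_*$, we get $b_{3d}\le C\theta_n^{-7/8}$. Hence, if $\theta_0$ is large,

$$
\|U_{n+1}\|_{3d}\le C\sum_{j\le n}\theta_j^{-7/8}\le\varepsilon_1,\qquad 1+\|U_{n+1}\|_{k_*+2d}\le C\theta_n^{8d}\le\theta_{n+1}^{6d}.
$$

By (2.6), $\Phi(U_n)+\Phi'(U_n)\dot U_n=\mathcal Q$. Since $d\ge5$, Lemma 2.2 also gives

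$$
\|\Phi(U_n)\|_{2d+1}=\|L_{U_n}V_n\|_{2d+1}\le Cb_{3d}.
$$

Thus $\|\mathcal Q\|_{2d}\le Cb_{3d}^2$. Taylor's formula and (4.1) now yield

$$
\|\Phi(U_{n+1})\|_{2d}\le Cb_{3d}^2+C\theta_n^{3d-k_*}b_{k_*}\le C\theta_n^{-7/4}+C\theta_n^{9d-k_*}\le\theta_{n+1}^{-1}.
$$

This closes the induction. The sequence $U_n$ converges in $\|\cdot\|_{3d}$ to a solution of (2.3).

*Step 3. General sources.* Let $\chi$ be a smooth cut-off, equal to one on $[0,1]$ and zero on $[2,\infty)$. For $0<\varepsilon'<\varepsilon$, put

$$
f_0=\chi(t/\varepsilon)\big(1-\chi(t/\varepsilon')\big)f.
$$

This form is flat, and $\|f_0\|_{C^{N-1}}\le C\varepsilon$ uniformly in $\varepsilon'$. Fix $\varepsilon$ so small that Step 2 applies, and let $\varepsilon'\to0$.

The solutions are bounded in $\|\cdot\|_{3d}$. By the Arzelà–Ascoli theorem, a subsequence converges locally in $[0,T]\times Q$, together with all derivatives that enter $\|\cdot\|_{3d-1}$. The fields $w$ converge uniformly up to the boundary. The limit is the required solution on $[0,\varepsilon]$. ∎

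## 5. Proof of Theorem 1.1

The equations are invariant under $B\mapsto-B$. Near a given point of $\Gamma$ we may therefore assume that $B_0$ points into $\Omega$. We take $(x,y)$ to be coordinates on $\Gamma$, and $z$ to be the time along the flow of $B_0/\rho_0$. Near an edge we choose $x$ so that $\mathcal E=\{x=z=0\}$. Since $B_0$ is tangent to $\Sigma$, the domain is then locally $\{x>0,\ z>0\}$, and the equations take the form (2.1).

### 5.1. Local uniqueness

**Proposition 5.1.** *Let $a_0\in\overline\Omega$ and $0\le t_0<t_1$. Consider two $\alpha$-regular solutions with the data (1.2), each defined near its trajectory from $a_0$ for $0\le t\le t_1$. If they coincide near this trajectory for $t\le t_0$, then they also coincide near it for a short time after $t_0$.*

*Proof.* Mark the second solution by a prime, and write $\delta u=u'-u$, and so on. Put $j=\nabla\times B$ and $\Delta=(\delta p,\delta u,\delta B,\delta s)$. Since $u,p,s$ are Lipschitz, subtraction of the equations gives

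$$
\begin{aligned}
&\rho'D_t'\delta u+\nabla\delta p=\delta j\times B'+\rho'j\times\delta(B/\rho)+O(|\Delta|),\\
&D_t'\delta p+\rho'c'^2\operatorname{div}\delta u=O(|\Delta|),\qquad D_t'\delta s=O(|\Delta|),\\
&D_t\delta B=\nabla\times(\delta u\times B')+O(|\Delta|).
\end{aligned}
$$

Define

$$
e=\tfrac12\Big(\rho'|\delta u|^2+\frac{(\delta p)^2}{\rho'c'^2}+|\delta B|^2+(\delta s)^2\Big).
$$

Then

$$
\partial_te+\operatorname{div}\mathbf f=\rho'\,j\cdot\big(\delta(B/\rho)\times\delta u\big)+O(|\Delta|^2),\tag{5.1}
$$

with the flux

$$
\mathbf f=\big(e-\tfrac12|\delta B|^2\big)u'+\tfrac12|\delta B|^2u+\delta p\,\delta u-(\delta u\times B')\times\delta B.
$$

This flux is $O(|\Delta|^2)$, and its normal component vanishes on both faces.

If $a_0\notin\mathcal E$, then $j$ is bounded near the trajectory. Integrating (5.1) over a backward cone proves the claim in this case.

Now let $a_0\in\mathcal E$, and use the labels described above with $a_0=0$. The flows $\eta,\eta'$ are bi-Lipschitz, and they are $C^2$ in the interior. Define $v$ by $\eta'(t,a)=\eta(t,a+v(t,a))$. Differentiating and using $\eta_z=B/\rho$, we find

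$$
F(t,a+v)\,v_t=\delta u\circ\eta',\qquad F(t,a+v)\,v_z=\delta(B/\rho)\circ\eta'.\tag{5.2}
$$

From now on $\Delta$ is evaluated at $\eta'$. Thus $|v_t|+|v_z|\le C|\Delta|$. Moreover $v=0$ at $t=t_0$, and $|v_t|\le Cz$. Hence $|v|\le z/2$ for a short time.

Consider the closed two-form $\mathbf j=\mathrm d(B\cdot\mathrm d\eta)$ of the first solution. By (1.4), both $\mathbf j$ and $\partial_t\mathbf j$ are $O(z^{\alpha-1})$. The momentum equation says that $\iota_{\partial_z}\mathbf j=\eta_{tt}\cdot\mathrm d\eta+\rho^{-1}\mathrm dp$. Consequently

$$
\partial_z\mathbf j=\sum_i\mathrm d\eta^i_{tt}\wedge\mathrm d\eta^i+\mathrm d(\rho^{-1})\wedge\mathrm dp=O(1).\tag{5.3}
$$

By (5.2), the singular term in (5.1), pulled back by $\eta'$ as a density, is $-m\,\mathbf j_{ki}(t,a+v)v_t^kv_z^i$. Introduce the Poincaré primitive

$$
\mathbf a_i(t,a,v)=\int_0^1\theta\,\mathbf j_{ki}(t,a+\theta v)\,v^k\,d\theta.
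$$

It satisfies $\partial_{v^k}\mathbf a_i-\partial_{v^i}\mathbf a_k=\mathbf j_{ki}(t,a+v)$. By the bounds on $\mathbf j$ and by (5.3), $\mathbf a$ and its partial derivatives in $t$ and $z$ at fixed $v$ are $O(z^{\alpha-1}|v|)$. The chain rule therefore gives

$$
\mathbf j_{ki}(t,a+v)v^k_tv^i_z=\partial_t(\mathbf a\cdot v_z)-\partial_z(\mathbf a\cdot v_t)+O\big(z^{\alpha-1}|v|\,|\Delta|\big).\tag{5.4}
$$

Let $\varphi=(l-\lambda(t-t_0)-x-|y|-z)_+$, where $0<l\le1$ and $\lambda\ge1$. Both $\varphi$ and the indicator function of $\{\varphi>0\}$ are nonincreasing in $z$. For either of these weights $\chi$, Hardy's inequality gives

$$
\int\chi\,z^{2\alpha-2}|v|^2\,da\le4l^{2\alpha}\int\chi\,|v_z|^2\,da\le Cl^{2\alpha}\int\chi\,|\Delta|^2\,da.\tag{5.5}
$$

Set

$$
E(t)=\int\varphi\,\big\{(e\circ\eta')\det\nabla\eta'+m\,\mathbf a\cdot v_z\big\}\,da.
$$

By (5.5), $E\ge c_0\int\varphi|\Delta|^2\,da$ when $l$ is small.

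Test (5.1) with $\varphi\circ\eta'^{-1}$ and (5.4) with $m\varphi$. The integrations by parts are justified because $e$ and $\mathbf f$ are continuous and lie in $W^{1,1}$, because $m_z=0$, and because $\mathbf a\cdot v_t\to0$ as $z\to0$. Using (5.5), we obtain

$$
E'(t)\le\big(-c_0\lambda+C\lambda l^\alpha+C\big)\int_{\{\varphi>0\}}|\Delta|^2\,da.
$$

Choose first $l$ small and then $\lambda$ large. Then $E'\le0$. Since $E(t_0)=0$, it follows that $\Delta=0$ on $\{\varphi>0\}$. ∎

### 5.2. Construction of the solution

Take $N$ from Theorem 4.1 and put $\bar u=\sum_{j\le N}t^ju_{(j)}/j!$. By compatibility, the flow $\zeta(t,\cdot)$ of $\bar u$ consists of diffeomorphisms of $\overline\Omega$ that fix $\Gamma$ pointwise and preserve $\Sigma$. Transport $\rho_0,B_0,s_0$ by this flow. The resulting fields have the Taylor coefficients of the formal solution up to order $N$. Hence they satisfy the momentum equation up to a smooth error $O(t^N)$.

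*Step 1. Solutions near the boundary.* Let $a_0\in\partial\Omega$. Choose a closed annulus in $\overline\Omega$, transversal to $B_0$, as follows.

- If $a_0\in\mathcal E$, take a collar in $\Gamma$ of the component of $\mathcal E$ through $a_0$.
- If $a_0\in\Gamma\setminus\mathcal E$, take a small annulus in $\Gamma$ with $a_0$ in its interior.
- If $a_0\in\Sigma\setminus\mathcal E$, take a small annulus slightly upstream of $a_0$, whose boundary contains an arc of $\Sigma$ crossing the field line of $a_0$.

Moving the annulus by the flow of $B_0/\rho_0$ gives an embedding

$$
\Psi:[0,1]\times\mathbb T\times[0,\delta]\to\overline\Omega.
$$

Its image is a neighborhood in $\overline\Omega$ of $a_0=\Psi(x_0,y_0,z_0)$. Reversing $y$ if necessary, we assume $\det\nabla\Psi>0$. The function $m=(\rho_0\circ\Psi)\det\nabla\Psi$ is independent of $z$.

The artificial edges of this tube need not satisfy (2.2), so we sharpen them. Choose a smooth embedding $\Theta:[0,1]^2\to[0,1]\times[0,\delta]$ whose image is a curvilinear quadrilateral with the following two properties. It coincides with the rectangle near $(x_0,z_0)$, and $\Theta$ is a translation in $z$ near the preimage of that point. Its corners other than $(x_0,z_0)$ are so sharp that the corresponding dihedral angles in $\Omega$ are less than $\pi/2$.

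Let $\Theta$ act trivially on $y$, and put $\bar\eta=\zeta\circ\Psi\circ\Theta$. Pull back $s_0$ by $\Psi\circ\Theta$. Since $\max\{\omega_*,\pi/2\}<\pi/(1+\alpha)$, condition (2.2) holds for small $T$.

Near the preimage of $a_0$, the form $R(0)$ is the pull-back of the error in the momentum equation, so it is $O(t^N)$. Let $\chi$ be a spatial cut-off supported there and equal to one near that point. Apply Theorem 4.1 with $f=\chi R(0)$. Where $\chi=1$, we obtain a solution of (2.1) with the given initial data.

Locally, the map $\eta$ fixes $\Gamma$ pointwise and preserves $\Sigma$. Moreover $B=\rho\eta_z$ is tangent to $\Sigma$, and $B\cdot(\eta_x\times\eta_y)=m$. Hence (1.3) holds.

*Step 2. Regularity.* The bounds (2.5) hold with at least ten conormal derivatives, since $3d-1\ge14$. Thus the solution is continuous up to the boundary and $C^2$ in the interior. The functions $u$, $D_tu$ and $s$ are Lipschitz. Away from the plates, $\rho$, $B$ and $D_tB$ are Lipschitz as well.

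Near a plate, the $z$-component of the last equation in (2.1) is

$$
\partial_zp=-B\cdot\eta_{tt}.
$$

Here $\eta_{tt}=O(z)$, $\nabla\eta_{tt}=O(1)$ and $\nabla B=O(z^{\alpha-1})$. Hence $\partial_z\nabla p$ is bounded. Integrating from a fixed positive $z$, we find that $p$ is Lipschitz, and so is $\rho$.

The other two components of that equation, together with $\operatorname{div}B=0$, give

$$
\begin{aligned}
B_z\cdot\partial_i\eta&=\eta_{tt}\cdot\partial_i\eta+\rho^{-1}\partial_iq\qquad(i=1,2),\\
B_z\cdot(\eta_x\times\eta_y)&=-B_x\cdot(\eta_y\times\eta_z)-B_y\cdot(\eta_z\times\eta_x).
\end{aligned}
$$

By (2.5), the right sides and their time derivatives are $O(\mathsf r^{\alpha-1})$. The vectors $\eta_x$, $\eta_y$, $\eta_x\times\eta_y$ form a uniformly nondegenerate basis with bounded time derivatives. Therefore $\nabla B$ and $\nabla\partial_tB$ are $O(\mathsf r^{\alpha-1})$ in the labels. In Eulerian variables this is (1.4), so the local solution is $\alpha$-regular.

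*Step 3. Gluing.* Near an interior point of $\Omega$, extend the data to smooth data on $\mathbb R^3$ that are constant outside a compact set. For $B_0$ this is done by cutting off a vector potential. The classical theory of the Cauchy problem for quasilinear symmetric hyperbolic systems then gives a smooth local solution.

We now have an $\alpha$-regular solution near each point of $\{0\}\times\overline\Omega$. Shrink the spatial neighborhoods slightly and select a finite cover. By Proposition 5.1 with $t_0=0$ and by compactness, the local solutions agree on the overlaps for a common time $T>0$. They therefore define an $\alpha$-regular solution on $[0,T]\times\overline\Omega$.

Finally, consider two such solutions. The set of $t_0\in[0,T]$ for which they coincide on $[0,t_0]$ is nonempty and closed. By Proposition 5.1 and the compactness of $\overline\Omega$, it is also open in $[0,T]$. Hence the solutions coincide, and Theorem 1.1 is proved. ∎

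## Appendix A. Proof of Lemma 3.3

We write $\nabla$ for $\nabla_\perp$ and $\mathbf F$ for $\widetilde{\mathbf F}$. Put $\lambda=1-2b$ if $W=(xz)^{-b}$, and $\lambda=1+\beta$ if $W=r^\beta$. Then $0<\lambda<\pi/\omega'$, and

$$
C^{-1}r^{\lambda-1}\le W\le Cr^\lambda(xz)^{-1/2}.\tag{A.1}
$$

Define

$$
[h]=\sup_{t,y}\ \sup_{0<\varepsilon\le1}\varepsilon^{-\lambda}\|h\|_{L^2(S\cap\{r<\varepsilon\})}.
$$

In both cases $[W]<\infty$.

*Step 1. A weighted energy estimate.* Fix $(t,y)$ and $\lambda'\in(\lambda,\pi/\omega')$. Let $\varrho$ be the distance to the vertex in the metric $(A^0)^{-1}$. Wirtinger's inequality on circular arcs gives

$$
\int\varrho^{-2}\psi^2\le\Big(\frac{\omega'}\pi\Big)^2\int A^0\nabla\psi\cdot\nabla\psi\qquad(\psi\in H^1_0(S)).\tag{A.2}
$$

Let $\zeta=\chi\,(\varrho+\varepsilon)^{-\lambda'}$, where $\chi$ is a cut-off equal to one near the vertex. By Proposition 2.1, $\zeta^2\phi\in H^1_0(S)$. Using it as a test function, we get

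$$
\int A\nabla(\zeta\phi)\cdot\nabla(\zeta\phi)=\int\phi^2A\nabla\zeta\cdot\nabla\zeta+\int\zeta\mathbf F\cdot\big(\nabla(\zeta\phi)+\phi\nabla\zeta\big).
$$

Apart from a bounded term containing $\nabla\chi$, the $A^0$-length of $\nabla\zeta$ is at most $\lambda'\zeta/\varrho$. Moreover $A-A^0=O(r^\alpha)$ and $\lambda'\omega'<\pi$. If the support of $\chi$ is small, (A.2) therefore lets us absorb the first term on the right, up to $C\|\phi\|_{L^2}^2$. We obtain

$$
\|\zeta\nabla\phi\|_{L^2}\le C\big(\|\zeta\mathbf F\|_{L^2}+\|\phi\|_{L^2}\big),
$$

uniformly in $\varepsilon$. A dyadic decomposition gives $\|\zeta\mathbf F\|_{L^2}\le C\varepsilon^{\lambda-\lambda'}[\mathbf F]$. Hence

$$
[\nabla\phi]\le C\Big([\mathbf F]+\sup_{t,y}\|\phi\|_{H^1(S)}\Big).\tag{A.3}
$$

*Step 2. Conormal derivatives.* Let $\mathbf P=(\mathbf P_1,\mathbf P_2)=A\nabla\phi-\mathbf F$. The operators

$$
Z_0,\qquad Z_2,\qquad Z_1+\operatorname{diag}(0,1-2x),\qquad Z_3+\operatorname{diag}(1-2z,0)
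$$

map divergence-free planar fields to divergence-free fields. Apply $k$ of them to $\mathbf P$. We find that $Z^\gamma\phi$, $|\gamma|=k$, solves an equation of the same form. Its source consists of conormal derivatives of $\mathbf F$ and of products with at most $j$ derivatives on $A$ and at most $k-j$ on $\nabla\phi$, where $j\ge1$.

By (A.3), Proposition 2.1, (2.8) and induction on $k$, the quantities $[Z^\gamma\nabla\phi]$ are finite and tame. Sobolev's inequality on dyadic rectangles and (A.1) then give

$$
\nabla\phi,\ \mathbf P\in r^\lambda(xz)^{-1/2}\mathcal C.\tag{A.4}
$$

*Step 3. Estimates up to the faces.* For $x\le z$, the functions

$$
\partial_x\mathbf P_1=-\partial_z\mathbf P_2,\qquad \partial_x\phi_z=\partial_z\phi_x
$$

are $O(z^{\lambda-3/2}x^{-1/2})$ by (A.4), together with all their conormal derivatives. Integrating in $x$ from the diagonal shows that $\mathbf P_1$ and $\phi_z$ belong to $r^{\lambda-1}\mathcal C\subset W\mathcal C$ in this region. So does

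$$
\phi_x=A_{11}^{-1}\big(\mathbf P_1+\mathbf F_1-A_{12}\phi_z\big)
$$

belong to $W\mathcal C$. For $z\le x$, exchange the roles of $x$ and $z$. ∎
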